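\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{bridge}{The Bridge Theorem}
\newtheorem*{density}{The Density Theorem}
\numberwithin{equation}{section}

\def\M{\overline{M}}
\def\E{\mathbb{E}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\begin{center}
\textbf{\large Boundary restrictions with $O(g^{0.499})$ points detect ample divisors on $\M_g$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent\textit{Abstract.}
Attaching fixed curves to the marked points of a varying rational curve gives morphisms $\M_{0,N}\to\M_{g,n}$, called boundary restrictions. The $F$-conjecture predicted that $N=4$ is enough to test whether a divisor is nef, and it is now known to be false. Gibney's reduction uses all $N\le g+n$. For $\M_g$, work of Fedorchuk lowers this to order $\sqrt g$. In this paper it is shown that $N\le n+O(g^{0.499})$ suffices (cf.\ Theorem \ref{main}). The same bound holds for ampleness and for being an effective sum of boundary classes on every restriction.

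\section{\textbf{Introduction}}

The moduli space $\M_{g,n}$ of stable pointed curves has finitely many one dimensional boundary strata, the $F$-curves. A divisor of nonnegative degree on all of them is an $F$-divisor, and the $F$-conjecture asserted that every $F$-divisor is nef.

Gibney \cite[Theorem 3.1]{Gib} reduced the conjecture on $\M_{g,n}$ to writing certain divisors on $\M_{0,N}$, for $N\le g+n$, as a nonnegative multiple of the canonical class plus an effective sum of boundary classes. These divisors are the pullbacks of a given $F$-divisor along the boundary restrictions $\M_{0,N}\to\M_{g,n}$. Since the conjecture fails in general \cite{Ale}, some such test is really needed, and one would like to know how large $N$ has to be. The result of this paper is the following.

\begin{theorem*}
There is an absolute constant $C$ such that, for all $g\ge1$ and all $n$, an $F$-divisor on $\M_{g,n}$ is nef if and only if its pullback along every boundary restriction with
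$$N\le n+Cg^{199/399}$$
is nef.
\end{theorem*}

The idea is to move genus from some of the attached tails to others, at random, so that each tail keeps its genus on average and some tails disappear. If the pullback exceeds the average of the new pullbacks by an effective sum of boundary classes, then it need not be tested. It will be shown that this can be arranged whenever the genera of the tails are dense enough in some interval $[M,3M/2]$.

\bigskip
\noindent\textit{Previous Results:}
Gibney, Keel and Morrison \cite{GKM} reduced the problem to genus zero, and Gibney \cite{Gib} verified the conjecture on $\M_g$ for $g\le24$. Fedorchuk \cite{Fed} showed that two tails of equal genus can be merged (see also \cite{FM}). For $n=0$ this leaves the restrictions whose tails have distinct genera, so that $N<\sqrt{2g}$. It gave the conjecture for $g\le35$, and then for $g\le 44$ once Fedorchuk and Mellit \cite{FM} had settled $\M_{0,8}$. As reported in \cite[\S1.1]{Ale}, Fedorchuk has since reached $g\le80$. Alexeev \cite{Ale,Alep} disproved the conjecture on $\M_{0,n}$ for large $n$, and by \cite{FM} it then fails on some $\M_g$.

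To my knowledge, every earlier reduction leaves restrictions with $N$ of order at least $\sqrt g$. The closest work is Fedorchuk's merging lemma, of which Lemma \ref{ascent} is a direct generalization. The new ingredient is the Density Theorem of Section \ref{reduction}. The constant $C$ is very large, and no new genus is added to the range in which the $F$-conjecture is known.

\section{Definitions and Notation}

The ground field is algebraically closed of characteristic different from $2$, and divisors have real coefficients.

\subsection{Boundary Restrictions}
Write a divisor on $\M_{g,n}$ as
$$D=\alpha\lambda-b_{irr}\delta_{irr}-\sum b_{i,T}\,\delta_{i,T},$$
where $\delta_{0,\{j\}}=-\psi_j$, $b_{i,T}=b_{g-i,T^c}$ and $b_{0,\emptyset}=0$. A \textbf{type} of length $N$ is a sequence $\mu$ of $N$ pairs $(g_j,T_j)$, where the $g_j\ge0$ have sum $g$ and the $T_j$ are disjoint with union $\{1,\dots,n\}$. For $S\subset\{1,\dots,N\}$, let $b(S)$ be the coefficient $b_{i,T}$ with $i=\sum_{j\in S}g_j$ and $T=\bigcup_{j\in S}T_j$. On $\M_{0,N}$ put
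$$D_\mu=\sum_j b(\{j\})\psi_j-\sum_S b(S)\delta_S,$$
each boundary divisor being counted once.

The following facts are standard (cf.\ \cite{GKM}). If no pair is $(0,\emptyset)$, then $D_\mu$ is the pullback of $D$ along the \textbf{boundary restriction} which attaches at the $j$-th point a fixed tail of genus $g_j$ marked by $T_j$. If some pair is $(0,\emptyset)$, then $D_\mu$ is pulled back from a shorter type by forgetting that point. The restriction of $D_\mu$ to $\delta_S\cong\M_{0,|S|+1}\times\M_{0,|S^c|+1}$ is the sum of the pullbacks of the divisors of two shorter types. Finally, if $D$ is an $F$-divisor, then $\deg D_\mu\ge0$ for all types of length $4$.

\subsection{Cut Functions and Averages}
A \textbf{cut function} on a finite set $V$ is a function on its subsets of the form $W(I)=\sum_{a\in I,\,b\notin I}w_{ab}$, with $w_{ab}=w_{ba}$ of either sign. On $\M_{0,N}$ the class $\psi_a+\psi_b$ is the sum of the $\delta_S$ separating $a$ from $b$. So if $V\subset\{1,\dots,N\}$, then (cf.\ \cite{FM})
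\begin{equation}\label{keel}
\sum_{a\in V}W(\{a\})\psi_a=\sum_S W(S\cap V)\delta_S .
\end{equation}
Let $m=|V|\ge3$ and $a\in V$. Give weight $\frac1{m-1}$ to the pairs containing $a$ and weight $\frac{-1}{(m-1)(m-2)}$ to the others. The resulting cut function is
$$h_a(I)=\frac{j(j-1)}{(m-1)(m-2)},$$
where $j$ is the size of whichever of $I$ and $V\setminus I$ does not contain $a$. This is the big average of $\psi_a$ used in \cite{Gib}.

\subsection{The Cost of a Random Variable}
Let $D$ be an $F$-divisor, and put
$$f(u)=b_{u,\emptyset},\qquad q(u,v)=f(u)+f(v)-f(u+v).$$
Call a function $G$ on an interval of integers of length at most $g$ \textbf{admissible} if
$$G(y+u+v)-G(y+u)-G(y+v)+G(y)\ge-q(u,v)$$
whenever $u,v\ge0$ and the left side is defined. The inequalities for types of length $4$ show that $y\mapsto b_{y,T}$ is admissible for every $T$. Admissibility is preserved by translating or reflecting the variable, and by adding an affine function. That $f$ itself is admissible means that $q$ is subadditive in each variable:
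\begin{equation}\label{bisub}
\Phi(u,v,p):=q(p,u)+q(p,v)-q(p,u+v)\ge0 .
\end{equation}

For a finitely supported integer random variable $X$ with integer mean, put
$$\cost(X)=\sup_G\ \big(G(\E X)-\E G(X)\big),$$
over admissible $G$ whose domain contains the range of $X$. The cost is unchanged by translation and reflection. Replacing one variable at a time by its mean shows that $\cost(X+X')\le\cost(X)+\cost(X')$ for independent $X$ and $X'$. The cost of a mixture of variables with the same mean is at most their average cost.

\begin{definition}\label{reducible}
A finite family $V$ of positive integers with sum at most $g$ is \textbf{reducible} if there are random integers $\xi_a\ge0$, for $a\in V$, and a cut function $W$ on $V$ such that, with $\xi_I=\sum_{a\in I}\xi_a$,
\begin{enumerate}
\item $\E\xi_a=a$, the sum $\xi_V$ is constant, and in every outcome some $\xi_a$ is zero;
\item $W(\{a\})=f(a)-\E f(\xi_a)$ for all $a\in V$;
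\item $W(I)\ge\cost(\xi_I)$ for all $I\subset V$.
\end{enumerate}
\end{definition}

For example, a family $(a,a)$ is reducible: take the outcomes $(2a,0)$ and $(0,2a)$ with equal probability, and the weight $\frac12q(a,a)$. This is Fedorchuk's merging lemma.

These definitions make sense for any admissible $f$ on $[0,g]$ with $f(0)=0$. Adding a linear function to $f$ changes nothing. Adding $\theta y^2$ to $f$ adds $\theta y^2$ to every admissible function. It therefore lowers $q(u,v)$ by $2\theta uv$ and $\cost(X)$ by $\theta\Var X$. Since $\xi_V$ is constant, $\Var\xi_I=-\sum_{a\in I,\,b\notin I}\mathrm{Cov}(\xi_a,\xi_b)$ is a cut function, so reducibility is unaffected.

\section{Reduction to Short Boundary Restrictions}\label{reduction}

\begin{theorem}\label{main}
There is an absolute constant $C\ge4$ with the following property. Let $g\ge1$, let $N_0=n+Cg^{199/399}$, and let $D$ be an $F$-divisor on $\M_{g,n}$.
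\begin{enumerate}
\item If $D_\mu$ is nef for all types of length at most $N_0$, then $D$ is nef.
\item If $D_\mu$ is an effective sum of boundary classes for all types of length at most $N_0$, then it is one for all types, and $D$ is nef.
\end{enumerate}
\end{theorem}

\noindent The proof rests on two facts and a lemma. The first fact is known.

\begin{bridge}[{\cite[Theorem 0.3]{GKM}}]
An $F$-divisor on $\M_{g,n}$ is nef if its pullback to $\M_{0,g+n}$, along the map attaching $g$ fixed tails of genus one, is nef.
\end{bridge}

\noindent The second is proved in Sections \ref{estimates}--\ref{procedure}.

\begin{density}
There is an absolute constant $C_0\ge 1$ with the following property. Let $f$ be admissible on $[0,g]$ with $f(0)=0$, and let $M>0$. Then any set of integers $A\subset[M,3M/2]$ with sum at most $g$ and with $|A|\ge C_0M^{199/200}$ has a reducible subset.
\end{density}

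\begin{lemma}\label{ascent}
Suppose that the genera of some of the unmarked tails of a type $\mu$ form a reducible family $V$. Let $\mu(\xi)$ be the type obtained by replacing each $a\in V$ by $\xi_a$. Then $D_\mu-\E D_{\mu(\xi)}$ is an effective sum of boundary classes.
\end{lemma}

\begin{proof}
The $\psi$ terms of the difference add up to $\sum_{a\in V}W(\{a\})\psi_a$. The coefficient of $\delta_S$ is $\E G(\xi_{S\cap V})-G(\E\xi_{S\cap V})$, where $G(y)=b_{x+y,T}$, and $x$ and $T$ are the total genus and the markings of the tails in $S\setminus V$. This is at least $-W(S\cap V)$. Now apply \eqref{keel}.
\end{proof}

\begin{proof}(of Theorem \ref{main})
Suppose that a type has no pair $(0,\emptyset)$ and no reducible family of unmarked tails. Then its unmarked tails have distinct genera. Applying the Density Theorem with $M=(3/2)^j$ shows that $O(x^{199/200})$ of them have genus at most $x$. At most $g/x$ have larger genus. Taking $x=g^{200/399}$, the length of the type is at most $N_0$ for a suitable $C$.

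So by Lemma \ref{ascent}, if $\mu$ has length greater than $N_0$, then $D_\mu$ is a convex combination of pullbacks from shorter types, plus an effective sum of boundary classes. The first assertion of (2) follows by induction on the length.

For (1), argue by induction as well. The expression just found shows that $D_\mu$ is nonnegative on irreducible curves not contained in the boundary, and $D_\mu$ is nef on each $\delta_S$ by the inductive hypothesis. So every $D_\mu$ is nef, and $D$ is nef by the Bridge Theorem. The same induction gives nefness in (2).
\end{proof}

\begin{corollary}\label{ample}
A divisor $D$ on $\M_{g,n}$ is ample if and only if it is positive on all $F$-curves and its pullbacks along the boundary restrictions with $4\le N\le N_0$ are ample.
\end{corollary}

\begin{proof}
Boundary restrictions are finite, so the conditions are necessary. They are finitely many open conditions, so they persist when a small ample class is subtracted from $D$. The difference is nef by Theorem \ref{main}.
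\end{proof}

\section{Two Estimates for the Cost}\label{estimates}

The first estimate concerns variables that are usually zero and occasionally large.

\begin{lemma}\label{jump}
Let $L\ge1$ be an integer with $6L\le g$, and let $\omega$ be the maximum of $\Phi$ on $[L,2L]^3$. Let $1\le y\le L$.
\begin{enumerate}
\item If $Y\ge6L$ and $x+Y\le g$, then $q(x,Y)\le\frac Yy\,q(x,y)+\omega$.
\item If $X$ has mean $y$ and values in $\{0\}\cup[6L,g]$, then
$$\cost(X)\le f(y)-\E f(X)+\omega\Pr(X\ne0).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be admissible on $[0,Y]$, with $Y\ge 6L$. The function $H=G-G(0)-f$ is superadditive. It is enough to prove that
$$H(Y)\ge\tfrac Yy H(y)-\omega.$$
Indeed, (1) is the case $G(u)=f(x+u)$, and (2) follows by taking expectations.

Subtract a linear function from $G$ so that $H(y)=0$. Then $H(u+y)\ge H(u)$. So the least point $p$ at which $H$ attains its minimum on $[L,Y]$ satisfies $p<L+y$. Choose $u,v\in[L,L+y)$ with $p+u\equiv0$ and $v\equiv Y$ modulo $y$. Then $H(p+u)\ge0$ and $H(p+v)\ge H(p)$. Since $G$ is admissible,
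$$H(Y)\ge H(p+u+v)\ge H(p+u)+H(p+v)-H(p)-\Phi(u,v,p)\ge-\omega.\qedhere$$
\end{proof}

The second estimate concerns variables that are widely spread.

\begin{lemma}\label{spread}
Let $Z\ge1$ be an integer with $8Z\le g$, and let $\Theta\ge0$. Suppose that $q(u_0,v_0)\le0$ for some $1\le u_0,v_0\le Z$, and that $q(u,u)\le\Theta$ for $Z\le u\le4Z$. If $\E|X-\E X|\ge56Z$, then $\cost(X)\le6\Theta$.
\end{lemma}

\begin{proof}
First consider an admissible $G$ on $[0,Y]$ with $Y\ge9Z$. The claim is that on $[Z,Y-Z]$ it exceeds its chord by at most $3\Theta$.

One may assume $G(0)=G(Y)=0$. Let $B=G(p)$ be the maximum on $[Z,Y-Z]$. For $Z\le u\le4Z$ one has $2G(u)\le G(2u)+\Theta\le B+\Theta$, and likewise $2G(Y-u)\le B+\Theta$. So the claim holds unless $4Z<p<Y-4Z$. In that case, for $Z\le u\le3Z$,
$$G(p+u)\ge2G(p)-G(p-u)-\Theta\ge B-\Theta.$$
Let $\bar G(x)$ be the average of $G(x+i+j)$ over $0\le i<u_0$ and $0\le j<v_0$. Its second differences are at least $-q(u_0,v_0)/(u_0v_0)$, so it is convex. Hence
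$$B-\Theta\le\bar G(p+Z)\le\max\{\bar G(Z),\bar G(Y-3Z)\}\le\tfrac12(B+\Theta),$$
which proves the claim.

Now translate so that $\E X=0$. The positive and negative parts of $X$ each have mean at least $28Z$. Let $G$ be admissible on an interval containing the range of $X$, and let $G_0$ be its greatest convex minorant. After subtracting an affine function, $G_0\ge0=G_0(0)$.

There is a point $p_+\in[5Z,14Z]$ with $G(p_+)\le G_0(p_+)+3\Theta$. For either $G=G_0$ somewhere in this interval, or the claim applies to the two consecutive points of contact which enclose it. Choose $p_-\in[-14Z,-5Z]$ in the same way. The claim on $[p_-,p_+]$ gives
$$G(0)\le G_0(14Z)+G_0(-14Z)+6\Theta.$$
By convexity, $G_0(\pm x)\ge(\frac x{14Z}-1)G_0(\pm14Z)$ for $x\ge0$. Therefore $\E G(X)\ge\E G_0(X)\ge G_0(14Z)+G_0(-14Z)$.
\end{proof}

\section{Choosing the Tails}\label{choosing}

Let $A$ be as in the Density Theorem. Suppose that some $d\ge2$ divides at least two thirds of its elements. Then replace $A$ by the quotients of these elements by $d$, and replace $M$, $g$ and $f(y)$ by $M/d$, $\lfloor g/d\rfloor$ and $f(dy)$. The hypotheses are preserved, and a reducible set for the new function, multiplied by $d$, is reducible for the old one. So one may assume that there is no such $d$.

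Put $\ell=M^{1/200}$, so that $|A|\ge M/\ell$. Since $|A|\le3M/2$, one has $\ell\ge 2C_0/3$. Thus $\ell$ may be assumed larger than any given absolute constant. The constants implied by $O$, $\ll$, $\gg$ and $\asymp$ are absolute. Choose powers of two $k$ and $s$ with
$$10\ell^4\le k<20\ell^4,\qquad \ell^{12}\le s<2\ell^{12},$$
and put
$$L_0=\lceil10\ell M\rceil,\qquad L=224L_0,\qquad Z=\lfloor0.9\,sM\rfloor .$$
Below, $f$ is evaluated only at integers of size $O(sM)$. These lie in its domain because $g\ge M^2/\ell$.

Add a multiple of $y^2$ to $f$ so that
\begin{equation}\label{normal}
q(u,v)\ge0\quad\text{for }1\le u,v\le Z,
\end{equation}
with equality at some $(u_0,v_0)$. By \eqref{bisub}, $u_0$ and $v_0$ may be replaced by multiples, so assume that both exceed $Z/2$. Let $\Omega$ be the maximum of $q$ on $[L_0,2L_0]^2$, and let $\omega$ be as in Lemma \ref{jump}. By \eqref{bisub} and \eqref{normal},
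\begin{equation}\label{Omega}
q(u,v)\le uv\,\Omega/L_0^2\quad\text{for }u,v\ge L_0,\qquad\text{and}\qquad\omega\ll\Omega.
\end{equation}
Finally, put
$$c_j(a)=f(a)-f(ja)/j,\qquad c(a)=c_s(a),\qquad e(a,b)=q(a,b)+\omega/s.$$

\begin{lemma}\label{basic}
For $a,b\in A$ the following hold.
\begin{enumerate}
\item $0\le c_k(a)\le c(a)$, and $c_j(a)\le\max_{j/2\le i<j}q(a,ia)$ for $j=k,s$.
\item $c(a)\le\frac32s\,e(a,b)$.
\item $q(a,b)\le c(a)+c(b)+O(\ell^2\Omega)$.
\item $q(sa,sb)\le\frac{11}{12}s^2q(a,b)+4s\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j\le s/2$ one has $q(ja,ja)\ge0$. So (1) follows from $c_1=0$ and the identities
$$c_{2j}(a)-c_j(a)=\frac{q(ja,ja)}{2j},\qquad\sum_{i=j}^{2j-1}q(a,ia)=j\,c_{2j}(a)+\frac{q(ja,ja)}2.$$
Part (2) follows from (1) and Lemma \ref{jump}(1), with $x=a$, $Y=ia$ and $y=b$. For (3), apply \eqref{Omega} to
$$0\le c_k(a+b)=c_k(a)+c_k(b)-q(a,b)+q(ka,kb)/k.$$

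For (4), let $6L\le Y\le sa$ and $6L\le Y'\le sb$. Applying Lemma \ref{jump}(1) twice gives $q(Y,Y')\le\frac{YY'}{ab}q(a,b)+2s\omega$. Hence
\begin{align*}
q(sa,sb)&\le q(u_0,v_0)+q(u_0,sb-v_0)+q(sa-u_0,sb)\\
&\le\Big(s^2-\frac{u_0v_0}{ab}\Big)q(a,b)+4s\omega,
\end{align*}
and $u_0v_0/(ab)\ge s^2/12$.
\end{proof}

The density of $A$ is used through a theorem of Erd\H{o}s and Graham \cite{EG}. It implies that if $B$ is a set of at least two positive integers, then every multiple of $\gcd B$ exceeding $2(\max B)^2/|B|$ is a sum of elements of $B$, with repetition allowed.

Call $a\in A$ \textbf{heavy} if $c_k(a)\ge\Omega/(160\ell)$.

\begin{lemma}\label{heavy}
At least a third of the elements of $A$ are heavy.
\end{lemma}

\begin{proof}
Let $B$ consist of the $\lceil2|A|/3\rceil$ elements with the smallest values of $c_k$, and let $\gamma$ be the largest of these values. It suffices to show that $\Omega\le160\ell\gamma$. Since $\gcd B=1$, every integer $y\ge L_0$ is a sum of at most $y/M$ elements of $B$.

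Subtract a linear function from $f$ so that $f(ka)\le0$ on $B$, with equality at some $a_0$. Then $f\le\gamma$ on $B$, and \eqref{normal} gives $f\le51\ell\gamma$ on $[L_0,5L_0]$. For $y\in[L_0,4L_0]$, write $ka_0=jy+y'$ with $j\ge1$ and $y'\in[L_0,5L_0]$. Then $0\le jf(y)+f(y')$, so $f(y)\ge-51\ell\gamma$. Hence $\Omega\le153\ell\gamma$.
\end{proof}

Call a pair $\{a,b\}\subset A$ \textbf{bad} if $q(a,b)<144\omega/s$, and \textbf{good} otherwise.

\begin{lemma}\label{fewbad}
There is a set $A_1$ of $m_1\gg M/\ell^5$ heavy elements, each of which has $O(m_1^2/(M\ell^2))$ bad partners in $A_1$.
\end{lemma}

\begin{proof}
If at least half of the heavy elements have fewer than $M/\ell^4$ bad partners, let $A_1$ consist of these. Then $m_1\ge M/(6\ell)$, and the assertion holds.

Otherwise, consider a heavy $a$ with at least $M/\ell^4$ bad partners, and let $d(a)$ be their greatest common divisor. Then $d(a)\le\frac32\ell^4$, and $\omega>0$. Suppose that $d(a)$ divides $a$. For $k/2\le i<k$, the integer $ia\ge5\ell^4M$ is then a sum of at most $30\ell^4$ bad partners of $a$. By \eqref{bisub} and Lemma \ref{basic}(1), $c_k(a)\ll\ell^4\omega/s\ll\Omega/\ell^8$. This is impossible since $a$ is heavy, so $d(a)$ does not divide $a$.

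Let $d$ be the most frequent value of $d(a)$, and let $A_1$ be the set of these $a$ with $d(a)=d$. Then $m_1\ge M/(9\ell^5)$. No element of $A_1$ is divisible by $d$, while all their bad partners are. So $A_1$ contains no bad pair.
\end{proof}

Put $r=m_1^2/(100M)$. In a graph whose vertices are integers, a \textbf{class} is the set of all edges $\{a,b\}$ with a given sum $a+b$. The edges of a class are pairwise disjoint.

\begin{lemma}\label{graph}
There is a graph on a set $V\subset A_1$ of $m\ge\frac45m_1$ vertices in which every nonempty class has at least $r$ edges, and every vertex is joined to all but at most $m/8$ of the others.
\end{lemma}

\begin{proof}
Start with the complete graph on $A_1$. As long as possible, delete a nonempty class with fewer than $r$ edges, or a vertex with at least $m_1/10$ non-neighbors. There are at most $2M$ classes, so steps of the first kind create at most $m_1^2/50$ non-edges. Each step of the second kind removes at least $m_1/10$ of them, so at most $m_1/5$ vertices are deleted.
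\end{proof}

Note that $M/\ell^{10}\ll r\le m$, that $m/r\ll\ell^5$, and that $m\gg\ell^{195}$. Each vertex has $O(r/\ell^2)$ bad partners in $V$.

\section{A Procedure for Redistributing the Genus}\label{procedure}

In this section it is shown that $V$ is reducible.

\subsection{Packets}
Order the edges of each nonempty class by their smaller ends, and divide them into $s$ consecutive runs whose sizes differ by at most one. A \textbf{packet} $P$ is a choice of one edge from each run of one class. It is also regarded as a set of $2s$ vertices. To choose a random packet, pick a class with probability proportional to its size, and then pick the $s$ edges uniformly and independently. A given edge is used with probability $\asymp s/m^2$, and a given vertex with probability $\asymp s/m$.

\begin{lemma}\label{prob}
Let $I\subset V$ and $\rho=s|I|/r$. Given that $a\in P$, the probabilities that $P\setminus\{a\}$ contains at least one, at least two, and more than $s$ elements of $I$ are $O(\rho)$, $O(\rho^2)$ and $O(\rho^4)$ respectively.
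\end{lemma}

\begin{proof}
Each edge through $a$ has conditional probability $O(1/m)$. So the other end of the edge through $a$ lies in $I$ with probability $O(|I|/m)=O(\rho)$. Given that edge, the other edges are independent, and the expected number of them meeting $I$ is $O(\rho)$. So for $j\le4$, at least $j$ of them meet $I$ with probability $O(\rho^j)$. Finally, one of them lies inside $I$ with probability $O(|I|^2s/(mr))=O(\rho^2)$.
\end{proof}

To \textbf{collapse} a packet, pick one of its $s$ edges uniformly at random. Put $\xi_a=sa$ at its two ends and $\xi_a=0$ at the other vertices of the packet. Then $\E\xi_a=a$, and $\xi_P$ is constant because all the edges have the same sum.

\begin{lemma}\label{packet}
Let $J\subset P$ with $1\le|J|\le s$, and let $y=\E\xi_J$.
\begin{enumerate}
\item $\E|\xi_J-y|\ge\min\{y/4,\,sr/400\}\gg M$.
\item If $J=\{a\}$, then $\cost(\xi_J)\le c(a)$.
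\item If $y\le L$, then
$$\cost(\xi_J)\le\sum_{a\in J}c(a)+\frac{|J|\,\omega}s+s\sum q(a,b),$$
the last sum being over the edges of $P$ inside $J$.
\item In all cases, $\cost(\xi_J)\ll s^2\sum_{a\in J}c(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If at least $s/4$ edges miss $J$, then $\xi_J=0$ with probability at least $\frac14$. Otherwise, since $|J|\le s$, more than $s/2$ edges have exactly one end in $J$. Each run has at least $r/(2s)$ edges, so at most $2(s/25+4)\le s/4$ vertices of $P$ lie within $r/100$ of $y/s$. Hence $|\xi_J-y|\ge sr/100$ with probability at least $\frac14$. Note that $sr\gg\ell^2M$.

(2) holds because $G-G(0)-f$ is superadditive for admissible $G$.

(3) follows from Lemma \ref{jump}(2), together with $f(y)\le\sum_Jf(a)$ and $q(sa,sb)\le s^2q(a,b)$.

(4) All vertices are heavy, so $\Omega\ll\ell\,c(a)$. If $y\le L$, use (3) and Lemma \ref{basic}(3). If $y>L$, then $\E|\xi_J-y|\ge56L_0$ by (1). Let $\theta=\Omega/(2L_0^2)$. Lemma \ref{spread} applies to the function $f(u)+\theta u^2$, with $L_0$ in place of each of $Z$, $u_0$ and $v_0$, and with $\Theta=16\Omega$. Thus
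$$\cost(\xi_J)\le96\Omega+\theta\Var\xi_J\ll s^2\Omega/\ell^2.\qedhere$$
\end{proof}

\subsection{The Random Vector and the Cut Function}
Let $t=s^7$. Choose $t$ independent random packets, and condition on their being pairwise disjoint. Collapse them independently, and put $\xi_a=a$ for all other $a\in V$. Condition (1) of Definition \ref{reducible} holds.

Disjointness fails with probability $O(t^2s^2/m)=O(\ell^{-3})$, even if one packet, or two disjoint packets, are prescribed. So conditioning at most doubles any probability, and the probability that $a$ lies in some packet is $\pi_a\asymp ts/m$. One has $f(a)-\E f(\xi_a)=\pi_ac(a)$. Put
$$\Sigma(I)=\sum_{a\in I}\pi_ac(a),\qquad\eta=C_1\frac{ts\,\omega}{mr},$$
where the absolute constant $C_1$ is chosen below. Let $\chi_{ab}(I)$ be $1$ if $I$ separates $a$ from $b$, and $0$ otherwise. The cut function to be used is
$$W=\sum_{a\in V}\pi_ac(a)\,h_a+\eta\sum_{\{a,b\}\subset V\text{ bad}}(h_a+h_b-\chi_{ab}).$$
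The second sum vanishes on singletons, so condition (2) holds.

\begin{proof}(of the Density Theorem)
It remains to check that $W(I)\ge\cost(\xi_I)$. Both sides are unchanged when $I$ is replaced by its complement $I^c$, and singletons are covered by Lemma \ref{packet}(2). So assume $2\le|I|\le m/2$. Put $p=|I|/m$, and let $\beta$ be the number of bad pairs inside $I$.

One has $h_a(I)\ge(1-p)^2$ for $a\in I$, and $h_a(I)\ge p^2/2$ for $a\notin I$. A bad pair thus contributes at least $\eta/2$ to $W(I)$ if it lies in $I$, at least $-2p\eta$ if it is separated by $I$, and at least $0$ otherwise. There are $O(|I|r/\ell^2)$ separated bad pairs, while $\Sigma(I)\gg|I|\,ts\,\Omega/(m\ell)$. So the separated pairs contribute at least $-\frac p8\Sigma(I)$, and
\begin{equation}\label{lower}
W(I)\ge\max\{1-3p,\tfrac18\}\,\Sigma(I)+\tfrac12p^2\,\Sigma(I^c)+\tfrac12\eta\beta .
\end{equation}
The proof is now divided into two cases.

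\medskip
\noindent\textit{Case 1: $tp\ge\ell s^2$.}
By Lemma \ref{graph}, at least $\frac38m|I|$ edges join $I$ to $I^c$. So a random packet meets both sets with probability $\gg p$. By Chebyshev's inequality, with probability at least $\frac12$ this happens for $\gg tp$ of the chosen packets. Lemma \ref{packet}(1) applies to each such packet $P$, with $J$ the smaller of $P\cap I$ and $P\setminus I$.

For independent variables $X_i$ of mean zero, the Marcinkiewicz--Zygmund inequality gives
$$\E\Big|\sum X_i\Big|\gg\E\Big(\sum X_i^2\Big)^{1/2}\ge\Big(\sum(\E|X_i|)^2\Big)^{1/2}.$$
The mean of $\xi_I$ does not depend on the packets. Hence $\E|\xi_I-\E\xi_I|\gg\sqrt{tp}\,M\ge\sqrt\ell\,sM$, so this expectation exceeds $56Z$. Lemma \ref{spread} and \eqref{Omega} give $\cost(\xi_I)\ll s^2\Omega$. On the other hand, \eqref{lower} gives $W(I)\gg tsp\,\Omega/\ell\ge s^3\Omega$.

\medskip
\noindent\textit{Case 2: $tp<\ell s^2$.}
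Here $p<\ell s^{-5}$, and $\rho=s|I|/r\ll\ell^5sp$. Therefore
\begin{equation}\label{rho}
s^2\rho^2\ll p/\ell,\qquad s^2\rho^4\ll p^2/\ell^2 .
\end{equation}

Fix the packets for the moment. The cost of $\xi_I$ is at most the sum of the costs of the $\xi_{I\cap P}$, and these are bounded by Lemma \ref{packet}. Use (2) if $|I\cap P|=1$, use (3) if $|I\cap P|=2$, and use (4) if $3\le|I\cap P|\le s$. If $|I\cap P|>s$, use (4) for $P\setminus I$.

This bound can be improved. Suppose that $\{a,b\}\subset I$ is good, and that each of $a$ and $b$ is the only element of $I$ in its packet. Lemmas \ref{jump}(2) and \ref{basic}(4) give
\begin{align*}
\cost(\xi_a+\xi_b)&\le c(a)+c(b)-q(a,b)+\frac{q(sa,sb)}{s^2}+\frac{2\omega}s\\
&\le c(a)+c(b)-\frac{q(a,b)}{24}.
\end{align*}
So one may subtract the largest value $\Gamma$ of $q(a,b)/24$ over such pairs, with $\Gamma=0$ if there are none.

Now average over the packets. By Lemma \ref{prob} and \eqref{rho}, the packets for which (4) was used contribute at most $p\,\Sigma(I)+\frac12p^2\Sigma(I^c)$. Two given vertices lie in a common packet with probability $O(ts^2/(mr))$, and they form an edge of a packet with probability $O(ts/m^2)$. Hence
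$$\cost(\xi_I)\le(1+p)\Sigma(I)+\tfrac12p^2\Sigma(I^c)+O\Big(\frac{ts^2}{mr}\sum_{\{a,b\}\subset I}e(a,b)\Big)-\E\Gamma.$$
By Lemma \ref{basic}(2) and $|I|\ge2$, one has $p\,\Sigma(I)\ll ts^2m^{-2}\sum e(a,b)$. Comparing with \eqref{lower},
\begin{equation}\label{last}
W(I)-\cost(\xi_I)\ge\tfrac12\eta\beta+\E\Gamma-C_2\frac{ts^2}{mr}\sum_{\{a,b\}\subset I}e(a,b),
\end{equation}
where $C_2$ is absolute and does not depend on $C_1$. A bad pair has $e(a,b)\le145\omega/s$. So with $C_1=290\,C_2$, the first term pays for the bad pairs.

For a good pair $\{a,b\}\subset I$, consider the event that each of $a$ and $b$ is the only element of $I$ in its packet, and that all the packets together contain at most $\ell^2s^3$ elements of $I$. Its probability is $\gg(ts/m)^2$. To see this, work before conditioning, and prescribe which two packets contain $a$ and $b$. By Lemma \ref{prob}, these two are disjoint and contain no other element of $I$ with probability $1-O(\rho+s^2/r)$. The other packets contain $O(tsp)=O(\ell s^3)$ elements of $I$ on average. So with probability $1-O(1/\ell)$ they respect both the bound and disjointness.

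At most $\ell^4s^6$ of these events occur at once, and $e(a,b)\le2q(a,b)$ for good pairs. Thus
$$\E\Gamma\gg\frac{t^2s^2}{m^2\ell^4s^6}\sum_{\text{good}}e(a,b)\ \ge\ \ell^8\,\frac{ts^2}{m^2}\sum_{\text{good}}e(a,b).$$
Since $m/r\ll\ell^5$, this pays for the good pairs in \eqref{last}. So $W(I)\ge\cost(\xi_I)$, and $V$ is reducible.
\end{proof}

\section{Relevance of the Reduction}

Dually, Theorem \ref{main} says that the cone of curves of $\M_{g,n}$ is generated by the $F$-curves and the images of $\overline{NE}(\M_{0,N})$ for $N\le N_0$. The proof gives somewhat more. The only restrictions needed are those which, for every $x$, have $O(x^{199/200})$ unmarked tails of genus at most $x$. On $\M_g$, the number of restrictions to be tested is at most $\exp(O(g^{0.499}))$, while the number of partitions of $g$ into distinct parts is exponential in $\sqrt g$.

The exponent $199/399$ has not been optimized, and the least possible $N_0$ remains unknown. By \cite{Ale} and \cite{FM}, one cannot take $N_0=8$ for all $\M_g$. I was not able to decide whether $O(\log g)$ points, or even $g^{o(1)}$, would do. The method needs the genera of the tails to generate all large integers with few summands, and for very sparse sets of genera this fails.

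\end{document}
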